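\documentclass[a4paper]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\Nf}{\mathfrak{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\mal}{\mu_{\rm AL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Diffeomorphism invariant states on holonomy-flux algebras with an arbitrary compact structure group}
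\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dziendzikowski and Oko{\l}\'ow found nonstandard diffeomorphism invariant states on a holonomy-flux algebra built from the group $U(1)$, analytic faces in $\R^D$ and special smearing functions of noncompact support. We construct continuum many pure invariant states for every nontrivial compact connected structure group and every base manifold of dimension at least two. In the analytic category the support of the smearing functions is irrelevant, so the uniqueness theorem of Lewandowski {\em et al.} fails for analytic diffeomorphisms even with compact supports. In the semianalytic category the states exist for smearing functions continuous up to the boundary of a face. For semisimple groups we show that semianalytic uniqueness returns if either the faces are regular at their boundaries or unbounded smearing functions are admitted.
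\end{abstract}

\section{Introduction}

Canonical quantization assigns to a classical theory a $*$-algebra of elementary observables and then represents this algebra on a Hilbert space. Both steps involve choices, and one hopes that the symmetries of the theory eliminate most of them. For diffeomorphism invariant theories of connections, Loop Quantum Gravity among them, the first step leads to a {\em holonomy-flux algebra} \cite{ACZ,Sahl,LOST}. Given a base manifold $\Sigma$ of dimension $D$ and a structure group $G$ with Lie algebra $\g$, this algebra is generated by functions of holonomies and by flux operators $X_{S,f}$. Here $S$ is a {\em face}, that is, an oriented hypersurface in $\Sigma$, and $f:S\to\g$ is a {\em smearing function}. The algebra always carries the {\em standard state} $\omega_0$ given by the Ashtekar-Lewandowski measure \cite{AL}. Lewandowski, Oko{\l}\'ow, Sahlmann and Thiemann proved that under suitable assumptions symmetry singles it out:

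\begin{thm}[\cite{LOST}]\label{lost}
Let $D\geq2$ and let $G$ be compact and connected. Suppose that the manifold, edges, faces and smearing functions are semianalytic, and that the smearing functions have compact supports. Then $\omega_0$ is the only state invariant under semianalytic gauge transformations and diffeomorphisms.
\end{thm}

A related theorem for a Weyl algebra is due to Fleischhack \cite{Fl}. Other representations are known if one gives up the existence of an invariant cyclic vector \cite{Var,Kos,Sahl2}. In this paper we keep that requirement and ask which of the remaining assumptions are needed.

An example in \cite{LOST} shows that the compactness of supports matters for $D=2$ and $G=U(1)$. The strongest result in this direction known to us is that of Dziendzikowski and Oko{\l}\'ow \cite{DO}. They obtained a two-parameter family of invariant states for $\Sigma=\R^D$, $D\geq3$, by evaluating smearing functions at the vertices of cones. Their theorem has three limitations.
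\begin{enumerate}
\item[(i)] The group is $U(1)$. The states are multiplicative on fluxes, so they vanish on commutators.
\item[(ii)] The supports must be noncompact in one particular way. On compactly supported fluxes the states agree with $\omega_0$, and for general smearing functions they are not defined.
\item[(iii)] Faces and diffeomorphisms are analytic. The semianalytic case is left open in \cite{DO}.
\end{enumerate}
As far as we know, it has also remained open whether Theorem \ref{lost} holds for analytic diffeomorphisms when the supports are compact (the analytic problem is recorded e.g.\ in \cite{Yoon}).

We prove the following for every nontrivial compact connected $G$ and every $\Sigma$ with $D\geq2$. The precise statement is Theorem \ref{main}.
\begin{enumerate}
\item[(A)] In the analytic category there are continuum many pure invariant states with pairwise inequivalent representations. This holds for compactly supported smearing functions, for those of \cite{DO}, and for completely arbitrary ones.
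\item[(B)] The same is true in the semianalytic category, both for the smearing functions of \cite{DO} and for all functions continuous up to the boundary. Faces are here required to be semianalytic subsets of $\Sigma$.
\item[(C)] If $G$ is semisimple, then (B) needs both singular faces and a restriction on the smearing functions. Theorem \ref{lost} remains true if we add fluxes which are regular up to the boundary. It also remains true if we delete the condition on supports and put nothing in its place.
\end{enumerate}

The use of singular points as diffeomorphism invariant markers is taken from \cite{DO}; for measures on spaces of connections it appears already in \cite{Baez}. Representations in which an extra term is added to the flux operator go back to \cite{Sahl,OL}. Our extra term acts on an infinite tensor product \cite{vN} of pairs of spins, each pair being in a singlet. We locate the spins by means of lexicographic orderings, a standard tool of real algebraic geometry \cite{BCR}.

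Section 2 fixes the algebras. In Section 3 we describe the ansatz, realize it in both categories and prove the main theorem. Section 4 discusses the assumptions. Two geometric lemmas are proved in the appendices.

\section{Elementary observables and their algebras}

Throughout, the bundle is $\Sigma\times G$, $D=\dim\Sigma\geq2$, the group $G$ is nontrivial, compact and connected, and $\g'=[\g,\g]$.

\subsection{Edges and faces}

As in \cite{DO}, a face $S$ is a connected embedded hypersurface with compact closure and oriented normal bundle, to which every graph can be {\em adapted}. This means that after subdividing and reorienting the edges each of them either lies in $\overline S$ or meets $S$ at most in its source.

In the {\em analytic category} the manifold, faces and diffeomorphisms are real-analytic and edges are piecewise analytic. The regularity of gauge transformations will play no role; we may take them smooth.

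The {\em semianalytic category} is that of \cite{LOST}, with a fixed finite $m\geq1$. A $C^m$ map on an open subset of $\R^n$ is semianalytic if every point has a neighborhood with a finite partition, given by the signs of finitely many analytic functions, such that on each part the map agrees with a map analytic on the whole neighborhood. Transition maps, diffeomorphisms, their inverses and gauge transformations are semianalytic. Edges are piecewise semianalytic, and a face is locally a coordinate hyperplane.

A set is semianalytic if near {\em every} point of $\Sigma$ it is, in a chart, a finite union of sets given by finitely many analytic equations and inequalities. {\em In the semianalytic category we require faces to be semianalytic sets.} This is a condition on $S$ at its boundary only. For compactly supported smearing functions it does not change the algebra, because there exist semianalytic partitions of unity \cite{LOST}.

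We use the following facts \cite[\S2]{BM}. Closures, interiors and connected components of semianalytic sets are semianalytic, and the components form a locally finite family. An open semianalytic set $O$ is locally a finite union of sets $\{q_1>0,\ldots,q_l>0\}$ with analytic $q_i$. Write $q_+=\max(q,0)$. Adding the products $\prod_i(q_i)_+^{m+1}$, gluing by a partition of unity and applying $t\mapsto t/(1+t)$, we obtain
\begin{equation}\label{theta}
\text{a semianalytic function $\theta$ with $0\leq\theta<1$ and $\{\theta>0\}=O$.}
\end{equation}

\subsection{Flux operators}

Let $\Cyl$ be the algebra of functions $\Psi=\psi(h_{e_1},\ldots,h_{e_n})$, where $\{e_1,\ldots,e_n\}$ is a graph, $h_e$ is the holonomy along $e$ and $\psi\in C^\infty(G^n)$. We denote by $\mal(\Psi)$ the Haar integral of $\psi$.

Let $e$ be a germ of an edge at its source $x$. Put $\kappa_S(e)=\pm1$ if $x\in S$ and $e$ leaves $S$ to the upper or lower side, respectively, and $\kappa_S(e)=0$ otherwise. Define
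\[
F_{S,f}(e):=\kappa_S(e)f(x).
\]
On a graph adapted to $S$ the flux operator $X_{S,f}$ acts as the left invariant vector field on $G^n$ with components $F_{S,f}(e_1),\ldots,F_{S,f}(e_n)$. It is skew-symmetric with respect to $\mal$. Diffeomorphisms $\varphi$ and gauge transformations $g$ act on $\Cyl$ preserving $\mal$, and on fluxes by
\[
\alpha_\varphi X_{S,f}=X_{\varphi(S),f\circ\varphi^{-1}},\qquad \alpha_gX_{S,f}=X_{S,\Ad_gf}.
\]

\begin{df}
A class of smearing functions is admissible if it is preserved by these transformations and has the following property. Every germ of a face at one of its points $x$ is represented by arbitrarily small faces $S$ carrying a real function $\chi$ with $\chi(x)=1$, such that $\chi\tau$ is in the class for all $\tau\in\g$. We call the fluxes $X_{S,\chi\tau}$ probes at $x$.
\end{df}

Compactly supported continuous functions form an admissible class, and so do all functions. Another example is the class used in \cite{DO}. There $f$ is called {\em allowable} if it extends to a compactly supported continuous function on the union of $S$ and the set of isolated points of $\overline S\setminus S$. Extended further by zero, such a function is continuous on $\overline S$.

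Fix an admissible class, and let $\Ff$ be the real Lie algebra of derivations of $\Cyl$ generated by its fluxes. Any finite collection of graphs has a common refinement which is adapted to finitely many given faces and has edges representing finitely many given germs. (After subdividing, cut each edge in two and orient both halves away from the old vertices.) On such a graph a Lie polynomial $X$ in the fluxes acts as the left invariant field with components $F_X(e_j)$, where $F_X$ is the same Lie polynomial in the functions $F_{S,f}$. Consequently {\em $X\mapsto F_X$ is a well defined injective homomorphism from $\Ff$ into the $\g$-valued functions on germs of edges}, with the pointwise bracket.

The next lemma is a version of the last step in the proof of Theorem \ref{lost}. By a coordinate sphere we mean a round sphere contained in the domain of a chart.

\begin{lm}\label{laplace}
Let $\Psi\in\Cyl$ and let $Z\subset\Sigma$ be finite. Then $\Psi-\mal(\Psi)$ is a finite sum of functions $X\Phi$, where $\Phi\in\Cyl$ and $X$ is a probe on a piece of a coordinate sphere whose closure misses $Z$.
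\end{lm}

\begin{proof}
Let $\Psi=\psi(h_{e_1},\ldots,h_{e_n})$. Choose a small piece of a sphere which crosses $e_j$ transversally at one interior point and is otherwise disjoint from the graph, with closure missing $Z$. The crossing splits $h_{e_j}$ as $h''h'$, and the probe with value $\tau$ generates the flow $h''\exp(\pm2t\tau)h'$. The sum of the squares of these probes over an orthonormal basis of $\g$ and over $j$ therefore acts as $4\Delta$, where $\Delta$ is a bi-invariant Laplacian on $G^n$. Since $G^n$ is compact and connected, the equation $4\Delta\phi=\psi-\mal(\Psi)$ has a smooth solution.
\end{proof}

\subsection{The holonomy-flux algebra and its states}

The holonomy-flux algebra $\Af$ is generated by a copy $\{\hat\Psi\}$ of the unital $*$-algebra $\Cyl$ and by elements $\hat X=\hat X^*$ depending linearly on $X\in\Ff$, with the relations
\begin{equation}\label{rel}
[\hat\Psi,\hat X]=i\widehat{X\Psi},\qquad[\hat X,\hat Y]=-i\widehat{[X,Y]}.
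\end{equation}
It acts on $\Cyl$ by $\pi_0(\hat\Psi)=\Psi$ and $\pi_0(\hat X)=-iX$. The standard state is $\omega_0(a)=\mal(\pi_0(a)1)$.

The representation $\pi_0$ is faithful. Indeed, by \eqref{rel} every element can be written as $a=\sum_l\hat\Psi_l\hat X_1^{l_1}\cdots\hat X_r^{l_r}$ with linearly independent $X_1,\ldots,X_r$. The functions $F_{X_j}$ are already independent on a finite set of germs. So on a fine enough graph the $X_j$ are pointwise independent vector fields, and if $a\neq0$ then $\pi_0(a)$ has a nonzero principal symbol. Hence no relation valid in $\pi_0$ is missing from \eqref{rel}, and our definition agrees with those of \cite{LOST,DO}.

A state is {\em invariant} if it is preserved by all $\alpha_\varphi$ and $\alpha_g$. It is {\em pure} if it is an extreme point of the set of all states. We call two GNS representations $\pi,\pi'$ {\em equivalent} if there is a unitary $T$ between their Hilbert spaces such that
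\begin{equation}\label{equiv}
\langle\pi(a^*)v|Tv'\rangle=\langle v|T\pi'(a)v'\rangle
\end{equation}
for all $a\in\Af$ and all $v,v'$ in the respective GNS domains.

\section{Nonstandard invariant states}

\subsection{The ansatz}

Think of two spins placed infinitely close to each other, on the two sides of a distinguished hypersurface. A face which does not pass between them rotates both in the same way. If they form a singlet, such a face does not notice them. We may therefore fill $\Sigma$ with these pairs, provided each face passes through only finitely many of them.

\begin{df}\label{dipole}
Let $\Dc$ be an infinite set, each element $d$ of which is given a base point $x_d\in\Sigma$ and two Lie algebra homomorphisms $d_\pm:\Ff\to\g$. Call $X\in\Ff$ neutral if $d_+X=d_-X$ for all $d\in\Dc$. We say that $\Dc$ is a system of dipoles if the following conditions hold.
\begin{enumerate}
\item[(a)] For each flux $X=X_{S,f}$ we have $d_+X=d_-X$ for all but finitely many $d$, and $d_\pm X=0$ whenever $x_d\notin\overline S$.
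\item[(b)] Diffeomorphisms act on $\Dc$ so that $(\varphi d)_\pm(\alpha_\varphi X)=d_\pm X$. Moreover $d_\pm(\alpha_gX)=\Ad_{g(x_d)}d_\pm X$.
\item[(c)] Fluxes on pieces of coordinate spheres are neutral.
\item[(d)] For $d\neq d'$ and $\tau\in\g'$ there is a neutral $X$ with $d_+X=\tau$ and $d'_+X=0$.
\end{enumerate}
\end{df}

Fix a nontrivial irreducible unitary representation $\rho$ of $G$ on a space $V$, and use the same letter for its derivative. Equip $\End V$ with the scalar product $\tr(T^*T')/\dim V$. Let $I\subset\Dc$ be a diffeomorphism invariant subset. Let $\Kc$ be the span of the tensors $\bigotimes_{d\in I}T_d$ in which $T_d\in\End V$ is the identity for all but finitely many $d$. Denote by $\one\in\Kc$ the product of the identities. For $X\in\Ff$ put
\[
R(X):=\sum_{d\in I}R_d(X),\qquad R_d(X)T_d:=\rho(d_+X)\,T_d-T_d\,\rho(d_-X),
\]
where $R_d$ acts on the $d$-th factor. The finiteness in (a) passes to Lie polynomials, so on each vector the sum is finite. Thus $R$ is a representation of $\Ff$ by skew-symmetric operators, and
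\begin{equation}\label{rep}
\pi_I(\hat\Psi):=\Psi\otimes1,\qquad\pi_I(\hat X):=-i\big(X\otimes1+1\otimes R(X)\big)
\end{equation}
respects \eqref{rel} and defines a $*$-representation of $\Af$ on $\Cyl\otimes\Kc$. Our ansatz is the vector state $\omega_I$ of $\Omega:=1\otimes\one$:
\begin{equation}\label{state}
\omega_I(\hat\Psi\hat X_1\cdots\hat X_n)=(-i)^n\mal(\Psi)\,\langle\one|R(X_1)\cdots R(X_n)\one\rangle .
\end{equation}
In particular $\omega_\varnothing=\omega_0$.

\subsection{Properties of the ansatz}

\begin{lm}\label{inv}
The state $\omega_I$ is invariant. Suppose that $\rho(\tau)\neq0$, that $d_+X-d_-X=2\tau$ for exactly $n$ elements $d\in I$, and that $d_+X=d_-X$ for the other elements of $I$. Then $\omega_I(\hat X^2)>0$ if and only if $n>0$.
\end{lm}

\begin{proof}
By (b) we have $R(\alpha X)=WR(X)W^{-1}$. For $\alpha=\alpha_\varphi$ the operator $W$ permutes the factors, and for $\alpha=\alpha_g$ it conjugates the $d$-th factor by $\rho(g(x_d))$. In both cases $W$ is unitary and fixes $\one$, so \eqref{state} is invariant. The second claim follows from
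\[
\omega_I(\hat X^2)=\|R(X)\one\|^2=4n\|\rho(\tau)\|^2+4n(n-1)\Big|\frac{\tr\rho(\tau)}{\dim V}\Big|^2.\qedhere
\]
\end{proof}

\begin{lm}\label{pure}
The state $\omega_I$ is pure. If $\omega_I\neq\omega_{I'}$, then their GNS representations are inequivalent.
\end{lm}

\begin{proof}
Write $\pi=\pi_I$. The neutral elements form a Lie algebra $\Nf$, and $\pi(\hat X)\Omega=0$ for $X\in\Nf$. The GNS domain is $\Vc=\Cyl\otimes\Kc_0$, where $\Kc_0$ is the $\Ff$-submodule generated by $\one$. We first show that
\begin{equation}\label{span}
\Vc=\C\Omega+{\rm span}\,\{\,\pi(\hat X)v\ |\ X\in\Nf,\ v\in\Vc\,\}.
\end{equation}

Let $E\subset\Dc$ be finite, $d\in E$ and $\tau\in\g'$. Since $[\g',\g']=\g'$, sums of iterated commutators of the elements given by (d) yield a neutral $X$ with $d_+X=\tau$ and $d'_+X=0$ for all other $d'\in E$.

Now $\Kc$ is the direct sum, over finite $E\subset I$, of the finite dimensional spaces $\Kc_E=\bigotimes_{d\in E}\End_0V$, where $\End_0$ denotes the traceless operators. A neutral $X$ preserves $\Kc_E$ and acts on its $d$-th factor as the commutator with $\rho(d_+X)$. By the previous paragraph, an $\Nf$-invariant vector of $\Kc_E$ is $\g'$-invariant in each factor separately. The center of $\g$ acts by scalars, so $V$ is irreducible under $\g'$. By Schur's lemma the vector vanishes unless $E=\varnothing$.

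Each $\zeta\in\Kc_0$ generates a finite dimensional unitary $\Nf$-submodule of $\Kc_0$. Complete reducibility gives $\zeta\in\C\one+{\rm span}\,R(\Nf)\Kc_0$. Thus $1\otimes\zeta$ lies in the right-hand side of \eqref{span}. Next apply Lemma \ref{laplace}, taking for $Z$ the base points of the finitely many factors involved in $\zeta$. By (a) and (c) the resulting probes satisfy $R(X)\zeta=0$. Hence $(\Psi-\mal(\Psi))\otimes\zeta$ is a sum of vectors $i\pi(\hat X)(\Phi\otimes\zeta)$ with neutral $X$. This proves \eqref{span}.

Let $L=\{b\in\Af\,|\,\pi(b)\Omega=0\}$. By \eqref{span} every $a\in\Af$ has the form
\[
a=c+\sum_j\hat X_ja_j+b,\qquad c\in\C,\quad \hat X_j=\hat X_j^*\in L,\quad b\in L.
\]
By the Cauchy-Schwarz inequality, any state $\omega$ with $\omega(b^*b)=0$ for all $b\in L$ satisfies $\omega(a)=c$. This applies to $\omega_I$ and to every state which occurs in a convex decomposition of $\omega_I$. So $\omega_I$ is pure.

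Finally let $T$ satisfy \eqref{equiv}, with $\pi'$ and $\Omega'$ belonging to $\omega_{I'}$. Neutral elements annihilate $\Omega'$ as well. Therefore $T\Omega'$ is orthogonal to the span in \eqref{span}, and $T\Omega'=c\Omega$ with $|c|=1$. Putting $v=\Omega$ and $v'=\Omega'$ in \eqref{equiv} we get $\omega_I=\omega_{I'}$.
\end{proof}

\subsection{Lexicographic signs}

Let $q=\sum_ac_ay^a$ be a nonzero analytic germ at $0\in\R^n$. Among the exponents with $c_a\neq0$ select those with the smallest $a_n$, among them those with the smallest $a_{n-1}$, and so on. The resulting exponent $b$ defines the {\em leading term} $c_by^b$, and we put $\sgn q:=\sgn c_b$.

Two properties follow directly. First, $b$ and $\sgn q$ do not change when the coordinates are multiplied by analytic functions positive at $0$. Second, if the restriction of $q$ to $\{y_{j+1}=\ldots=y_n=0\}$ is nonzero, it has the same leading term as $q$.

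\begin{lm}\label{lex}
Let $\gamma_N^\pm(t)=(t,t^N,\ldots,t^{N^{n-2}},\pm t^{N^{n-1}})$. If $N>b_1+\ldots+b_n$, then for small $t>0$ the sign of $q(\gamma^\pm_N(t))$ is $(\pm1)^{b_n}\sgn q$.
\end{lm}

\begin{proof}
Let $c_a\neq0$, $a\neq b$, and let $j$ be the last index with $a_j\neq b_j$. Then $a_j>b_j$, so $\sum_i(a_i-b_i)N^{i-1}\geq N^{j-1}-N^{j-2}\sum_{i<j}b_i>0$. Thus only the leading term contributes to the lowest power of $t$.
\end{proof}

\subsection{Analytic faces with self-intersecting continuations}

In this subsection we work in the analytic category. The analytic continuation of a face may come back and cross the face. The crossings are then distinguished {\em interior} points, and this is why compact supports will do no harm.

Let $\Gc$ be the set of germs of analytic hypersurfaces in $\Sigma$ with oriented normal bundle. Take as basic open sets the sets of all germs of one embedded hypersurface. By the identity theorem $\Gc$ is Hausdorff. Its components are thus analytic manifolds of dimension $D-1$, immersed in $\Sigma$ by the base point map. Diffeomorphisms act on $\Gc$. We write $-M$ for the component obtained from $M$ by reversing orientations. A face $S$ is connected, so all its germs lie in one component $M_S$.

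\begin{df}
A frame at $x$ is a sequence $d=(\sigma_1,\ldots,\sigma_D)$ of germs at $x$ with linearly independent conormals, such that all $\sigma_i$ lie in one compact component $M$ of $\Gc$ and $M$ contains no other germ at $x$.
\end{df}

A compact component has only finitely many frames. Indeed, the $D$-tuples with a common base point form a compact analytic subset of $M^D$. This set has finitely many connected components, and by transversality frames are isolated points of it.

Given a frame $d$, choose a local equation $y_i$ of $\sigma_i$ which is positive on its upper side. The $y_i$ form a chart at $x_d:=x$, and they are unique up to positive factors. So the lexicographic sign $\sgn_d$ in this chart depends only on $d$. The curves $\gamma_N^\pm$ are germs of analytic edges. Define
\begin{equation}\label{dpm}
d_\pm X:=\lim_{N\to\infty}F_X(\gamma_N^\pm).
\end{equation}

\begin{lm}\label{frames}
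The limits \eqref{dpm} exist, and the frames form a system of dipoles.
\end{lm}

\begin{proof}
Let $X=X_{S,f}$. If $x\notin S$, the limits are zero. If $x\in S$, let $q$ be a local equation of $S$, positive on the upper side, with $dq(x)\neq0$ and leading exponent $b$. By Lemma \ref{lex}
\begin{equation}\label{dflux}
d_\pm X_{S,f}=(\pm1)^{b_D}(\sgn_dq)\,f(x).
\end{equation}
Since the limits exist for generators, they exist on $\Ff$ and define homomorphisms. Formula \eqref{dflux} gives (b). There are infinitely many frames by Lemma \ref{types} below.

If the two values \eqref{dflux} differ, then $y_D$ divides $q$. Hence the germ of $S$ at $x$ is $\pm\sigma_D$, and $d$ is one of the finitely many frames of $\pm M_S$. This gives (a). An oriented coordinate sphere is a whole component of $\Gc$ with one germ at each point. It has no frames, which gives (c).

It remains to prove (d). If $x_d\neq x_{d'}$, a small probe on a coordinate sphere through $x_d$ does the job, up to sign. So let $d\neq d'$ be frames at the same point $x$, with charts $y$ and $y'$. We first find a local equation $q$ with
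\begin{equation}\label{sep}
\sgn_dq=1,\qquad\sgn_{d'}q=-1.
\end{equation}

Consider the germs $Y_j=\{y_{j+1}=\ldots=y_D=0\}$ and $Y_j^+=Y_j\cap\{y_j>0\}$, and their primed versions. Suppose that $Y_j^+=Y_j'^+$ for all $1\leq j\leq D-1$. Then $\sigma'_D=\pm\sigma_D$, so $d'$ arises from $d$ by a permutation and possibly a reversal of all orientations. The equalities $Y_j=Y_j'$ exclude a permutation, and $Y_1^+=Y_1'^+$ excludes the reversal. This contradicts $d\neq d'$. Hence there is a least $j\leq D-1$ with $Y_j^+\neq Y_j'^+$, and for it $Y_{j-1}=Y'_{j-1}$. For small $\delta>0$ and $n\geq2$ put
\[
\phi_n(t)=t^n\big(2+\sqrt{1-t^2/\delta^2}\big).
\]

If $Y_j=Y_j'$, then on this manifold $y_j$ is $y'_j$ times a negative function. So $q=y_j-\phi_2(y_D)$ satisfies \eqref{sep}.

If $Y_j\neq Y'_j$, then some $y_i$ with $i>j$ does not vanish identically on $Y'_j$. Put $q=\phi_n(y_j)-(\sgn_{d'}y_i)\,y_i$. On $Y_j$ we have $q=\phi_n(y_j)$, so $\sgn_dq=1$. On $Y'_j$ the function $y_j$ is divisible by $y'_j$, because it vanishes on $Y'_{j-1}$. For large $n$ the leading term of $q$ in the chart $y'$ therefore comes from the second summand, and $\sgn_{d'}q=-1$.

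In both cases $\{q=0\}$ has the form $\{y_k=\pm\phi_n(y_l)\}$ with $k\neq l$. It is continued by the immersed hypersurface
\[
y_l=\delta\sin s,\qquad y_k=\pm(\delta\sin s)^n(2+\cos s),
\]
on which the other coordinates are free. At $s=\pi$ this hypersurface returns to $x$ with a different germ, tangent to the initial one. Consequently its component has no frame at $x$. The component has at most finitely many frames elsewhere, so sufficiently small probes $X_\tau=X_{S,\chi\tau}$ with germ $\{q=0\}$ are neutral. By \eqref{sep}, $d_+X_\tau=\tau$ and $d'_+X_\tau=-\tau$. The neutral element
\[
\tfrac12\big(X_{[\tau_1,\tau_2]}+[X_{\tau_1},X_{\tau_2}]\big)
\]
is sent to $[\tau_1,\tau_2]$ by $d_+$ and to $0$ by $d'_+$. Sums of such elements give (d).
\end{proof}

To obtain many invariant subsets we need an invariant of frames. Let $d$ be a frame of $M$. Near $x_d$ the image of $M$ is $\{y_1\cdots y_D=0\}$. Consider the paths which start near $x_d$ in the orthant $\{y_1>0,\ldots,y_D>0\}$ and end outside the image of $M$. Each has an algebraic intersection number with $M$, an upward crossing counting as $+1$. The {\em type} of $d$ is the supremum of these numbers. It is diffeomorphism invariant. The next lemma is proved in Appendix \ref{app-frames}.

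\begin{lm}\label{types}
For infinitely many integers $k>0$ there are a compact component $M$ and a point $x$ such that $M$ has frames at $x$, all of type $k$, while all frames of $-M$ at $x$ have type $0$.
\end{lm}

\subsection{Cone-like semianalytic faces}

We now pass to the semianalytic category. There is no analytic continuation here, and by Theorem \ref{lost} the dipoles must sit at boundaries of faces. Following \cite{DO} we put them at vertices of cones. Two semianalytic cones can share a sector without being equal. For this reason we mark an infinitely thin sector of a cone, and we use cones whose symmetries move this sector to only finitely many places.

For $k\geq2$ and $D\geq3$ let
\begin{gather*}
p_k=y_1^{2k}+\ldots+y_{D-1}^{2k}-y_D^{2k},\qquad C_k=\{p_k=0,\ y_D>0\},\\
P(s_1,\ldots,s_{D-2},r)=r\,\Big(s_1,\ldots,s_{D-2},\big(1-{\textstyle\sum_i}s_i^{2k}\big)^{1/2k},1\Big).
\end{gather*}
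For $k\geq2$ and $D=2$ let
\[
p_k=y_1^{2k}-y_2^{2k+1},\qquad C_k=\{p_k=0,\ y_1>0\},\qquad P(r)=(r^{2k+1},r^{2k}).
\]
We orient $C_k$ so that $p_k>0$ on its upper side. For $r>0$ the analytic map $P$ parametrizes an open part of $C_k$. The germ $p_k$ has multiplicity $2k$ and an isolated complex singularity at $0$. It is irreducible over $\C$. For $D=2$ this holds because the exponents are coprime, and for $D\geq3$ because two components would meet in a singular set of positive dimension.

Let $\xi_k$ be the family of germs $A$ of semianalytic sets at $0$ such that, for every large $N$, $P(\gamma_N^+(t))\in A$ for all small $t>0$. Here $\gamma^+_N$ is the curve of Lemma \ref{lex} in the $D-1$ variables $(s,r)$. By that lemma, for every analytic germ $q$ exactly one of the sets $\{q>0\}$, $\{q=0\}$, $\{q<0\}$ belongs to $\xi_k$. Thus $\xi_k$ is an ultrafilter of semianalytic germs.

\begin{lm}\label{model}
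\begin{enumerate}
\item $\{q=0\}\in\xi_k$ if and only if $p_k$ divides $q$.
\item Every member of $\xi_k$ contains a member which is a connected open subset of $C_k$.
\item Let $\psi$ be a germ of an analytic diffeomorphism fixing $0$, with $p_{k'}\circ\psi=u\,p_k$ and $u(0)\neq0$. Then $k'=k$ and $u(0)>0$. For fixed $k$ such germs produce only finitely many ultrafilters $\psi(\xi_k)$.
\end{enumerate}
\end{lm}

The proof is given in Appendix \ref{app-cones}.

\begin{df}
A marked end of type $k$ at $x\in\Sigma$ is an ultrafilter $\xi$ of germs of semianalytic sets at $x$ which equals $\xi_k$ in some semianalytic chart centered at $x$.
\end{df}

Let us see how a marked end looks in another chart. Near $0$ the transition map $\varphi$ agrees with analytic maps on finitely many semianalytic sets. The closures of the interiors of these sets cover a neighborhood of $0$, so one of them belongs to $\xi_k$, and it contains $0$. On this closure $\varphi=\psi$ and $d\varphi=d\psi$ for a single analytic map $\psi$. Hence $\psi$ is a local analytic diffeomorphism, and in the new chart
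\begin{equation}\label{psi}
\xi=\psi(\xi_k).
\end{equation}
We call $p_k\circ\psi^{-1}$ the {\em equation} of $\xi$ in this chart. It generates the ideal of analytic germs which vanish on a member of $\xi$. Applying Lemma \ref{model}(3) to two charts in which $\xi$ has the model form, we see that the type is well defined. We also see that the two orientations of the cone agree on a member of $\xi$.

Work in a chart in which $\xi=\xi_k$. For $y\in C_k$ let $e_y^\pm$ be the germ of the segment leaving $y$ in the direction $\pm\nabla p_k(y)$. Define
\begin{equation}\label{xipm}
\xi_\pm X:=\lim F_X(e_y^\pm),
\end{equation}
where $y\to x$ along the filter $\xi$.

\begin{lm}\label{ends}
Suppose that all smearing functions extend continuously to the closures of their faces, and that they include all allowable semianalytic functions. Then the limits \eqref{xipm} exist and the marked ends form a system of dipoles. For every $k\geq2$ and $0\neq\tau\in\g$ there is a flux $X$ such that $\xi_+X-\xi_-X=2\tau$ for a nonempty finite set of ends of type $k$, and $\xi_\pm X=0$ for all other ends.
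\end{lm}

\begin{proof}
{\em Limits.} If $S\notin\xi$, then $F_{S,f}(e_y^\pm)=0$ on a member of $\xi$. If $S\in\xi$, then by Lemma \ref{model}(2) $S$ contains a connected open subset of $C_k$ which belongs to $\xi$. This subset is open in $S$ too. On it the two orientations agree everywhere ($\epsilon=1$) or nowhere ($\epsilon=-1$). With $\bar f$ the continuous extension of $f$, we obtain
\begin{equation}\label{xiflux}
\xi_\pm X_{S,f}=\begin{cases}\pm\epsilon\,\bar f(x)&\text{if }S\in\xi,\\0&\text{otherwise.}\end{cases}
\end{equation}
So $\xi_\pm$ are homomorphisms on $\Ff$. They are independent of the chart and satisfy (b).

{\em Conditions (a) and (c).} The face $S$ is a semianalytic set without interior. Hence $\overline S$ is covered by finitely many compact coordinate balls $B$ such that near $B$ the face lies in $\{H=0\}$, where $H\not\equiv0$ is holomorphic on a connected complex neighborhood of $B$. If $S\in\xi$ and $x\in B$, then the equation of $\xi$ divides $H$ at $x$. It therefore defines a local irreducible branch of the complex hypersurface $Y=\{H=0\}$ which has an isolated singularity at $x$.

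There are finitely many such branches over $B$. To see this, take the normalization $\nu:\tilde Y\to Y$. It is a proper finite map whose fibre over a point is the set of branches at that point \cite[Ch.~8]{GR}. The points where $\tilde Y$ is singular or $\nu$ is not an immersion form an analytic set. A branch with an isolated singularity is an isolated point of this set, and the compact set $\nu^{-1}(B)$ contains only finitely many of those.

By \eqref{psi} and Lemma \ref{model}(3), each branch comes from only finitely many marked ends. This proves (a). For a coordinate sphere we can take $H$ with $dH\neq0$ on $Y$. Then there is no such branch, which proves (c).

{\em The flux $X$.} In a chart let $C=C_k\cap\{y_D<\delta\}$. Let $\chi$ be a semianalytic function with $\chi(0)=1$ and with very small support. Then $C$ is a face and $\chi\tau$ is allowable. Put $X=X_{C,\chi\tau}$. If $C$ belongs to a marked end, then the equation of that end divides $p_k$ at the base point. As $p_k$ is singular only at $0$, the base point is $0$ and the equation is $p_k$ times a unit. By Lemma \ref{model}(3) the end has type $k$ and $\epsilon=1$. One such end is $\xi_k$. Now \eqref{xiflux} gives the last assertion of the lemma.

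{\em Condition (d).} Let $\xi\neq\xi'$, and take $C$ and $\chi$ as above in a chart where $\xi=\xi_k$. If the base points differ, we can make $C$ so small that $C\notin\xi'$. Suppose that the base points agree and $C\in\xi'$. Then the two ends have the same equation. So there is an analytic germ $q$ with $\{q<0\}\in\xi$ and $\{q>0\}\in\xi'$, and necessarily $q(0)=0$. The map
\[
\varphi(y)=\big(y_1,\ldots,y_{D-1},\,y_D+q_+(y)^{m+1}\big)
\]
is a semianalytic change of chart near $0$; it preserves $\{q>0\}$ and is the identity elsewhere. In particular it fixes $\xi$. Since $C_k$ meets each line parallel to the $y_D$-axis at most once, $\varphi^{-1}(C_k)$ misses $C_k\cap\{q>0\}$. After passing to the new chart we therefore have $C\in\xi$ and $C\notin\xi'$ in all cases.

By \eqref{xiflux} the commutator $[X_{C,\chi\tau_1},X_{C,\chi\tau_2}]$ is neutral. It is sent to $[\tau_1,\tau_2]$ by $\xi_+$ and to $0$ by $\xi'_+$. Sums of such commutators give (d).
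\end{proof}

\subsection{Regular faces and unbounded smearing functions}

We stay in the semianalytic category. Call $X_{S,f}$ {\em regular} if $\overline S$ lies in a face $S'$ which induces the orientation of $S$, and $f$ is the restriction of a semianalytic function on $S'$. Constant smearing functions on discs, cubes and simplices are examples. Similar faces are used in \cite{OL}.

\begin{lm}\label{regular}
If $G$ is semisimple, then every regular flux belongs to the Lie algebra $\Ff_c$ generated by fluxes with compactly supported semianalytic smearing functions.
\end{lm}

\begin{proof}
We identify $X$ with $F_X$. Let $\mathcal R$ be the space of real functions $u$ on germs of edges such that $u\tau\in\Ff_c$ for all $\tau\in\g$. It is closed under products, because $[u\tau,u'\tau']=uu'[\tau,\tau']$ and $\g=\g'$.

Using a partition of unity we may work in a chart containing $[-1,1]^D$ in which $S'=\{y_D=0\}$. We may also assume that $f=a\tau$, where the real function $a$ has compact support in the cube $Q=(-1,1)^{D-1}\subset S'$. By \eqref{theta} choose a semianalytic $\theta$ on $\R^{D-1}$ with $0\leq\theta<1$ and $\{\theta>0\}=S\cap Q$. Let $S_\pm$ be the graphs of $\pm\theta$ over $Q$. Let $\chi$ be semianalytic, compactly supported in $Q$ and equal to $1$ on $\supp a$. Then $u=\kappa_{S'}a$ and $b_\pm=\kappa_{S_\pm}\chi$ belong to $\mathcal R$. We claim that
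\[
\kappa_Sa=u\,(1-b_+^2)(1-b_-^2).
\]
It is enough to consider a germ with source in $\supp a\subset S'$. If the source lies in $S$, then it lies in neither $S_+$ nor $S_-$, and both sides equal $u$. Otherwise the left-hand side vanishes, and the source lies in $S_+\cap S_-$. If the germ leaves $S_+$ or $S_-$, one of the brackets vanishes. If it stays in both, it stays in $S'$, and $u$ vanishes. This proves the claim, and after expanding the brackets we get $\kappa_Sa\in\mathcal R$.
\end{proof}

For unbounded smearing functions we use a known property of normal operators \cite{John,Put}. In the unitary case the proof is short.

\begin{lm}\label{range}
Let $U$ be unitary. If $v$ lies in the range of $U-\lambda$ for every $\lambda$ with $|\lambda|=1$, then $v=0$.
\end{lm}

\begin{proof}
Let $\mu$ be the spectral measure of $v$. If $v=(U-\lambda)w$, then $\mu(J)\leq|J|^2\|w\|^2$ for every arc $J\ni\lambda$ of length $|J|$. Repeated bisection gives nested closed arcs with $|J_n|=2\pi2^{-n}$ and $\mu(J_n)\geq2^{-n}\|v\|^2$. Taking for $\lambda$ their common point, we get $v=0$.
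\end{proof}

\begin{lm}\label{unbounded}
Let $G$ be semisimple. Let the smearing functions on each face be all semianalytic functions, or all continuous functions. Then in the GNS representation $(\pi,\Omega)$ of any invariant state $\pi(\hat X_{S,f})\Omega=0$ for all $S$ and $f$.
\end{lm}

\begin{proof}
Put $v_S(f)=\pi(\hat X_{S,f})\Omega$, and extend $v_S$ complex linearly to $\g_\C$-valued functions.

First let $f$ have compact support. By a partition of unity we may assume that the face is the cube $Q=(-1,1)^{D-1}\times\{0\}$ in a chart containing $[-1,1]^D$. For small $\varepsilon>0$ the formula
\[
\varphi(y)=\Big(y_1+\varepsilon\prod_{i=1}^D(1-y_i^2)_+^{m+1},\,y_2,\ldots,y_D\Big)
\]
defines a semianalytic diffeomorphism of $\Sigma$ which preserves the oriented face $Q$. On every compact box in $Q$ it increases $y_1$ by at least a positive constant. Hence the sets $\varphi^n(\supp f)$ eventually leave every compact subset of $Q$. For $|\lambda|=1$ the sum
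\[
f_\lambda=-\sum_{n\geq0}\lambda^{-n-1}f\circ\varphi^{-n}
\]
is thus locally finite. It defines a smearing function on $Q$ with $f_\lambda\circ\varphi^{-1}-\lambda f_\lambda=f$. If $U$ is the unitary implementing $\alpha_\varphi$, then $v_Q(f)=(U-\lambda)v_Q(f_\lambda)$. By Lemma \ref{range}, $v_Q(f)=0$.

Now let $f$ be arbitrary. Since $\g=\g'$, the space $\g_\C$ is spanned by vectors $\tau$ such that $[\eta,\tau]=i\tau$ for some $\eta\in\g$. So we may assume that $f=a\tau$ with such a $\tau$ and a complex function $a$. The set $\overline S\setminus S$ is closed and semianalytic. Let $\theta$ be the function \eqref{theta} of its complement, and let $U$ implement the gauge transformation $\exp(\theta\eta)$. Then $Uv_S(b\tau)=v_S(e^{i\theta}b\tau)$ for every $b$.

For $|\lambda|=1$ the set $\{x\in S\,|\,e^{i\theta(x)}=\lambda\}$ is compact. Indeed, it is empty for $\lambda=1$, and for $\lambda\neq1$ it is closed in $\overline S$. Let $\chi$ be a compactly supported semianalytic function on $S$ which equals $1$ near this set. Put
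\[
b=\frac{(1-\chi)\,a}{e^{i\theta}-\lambda}.
\]
Then $b\tau$ is a smearing function, possibly unbounded. By the first part of the proof,
\[
(U-\lambda)v_S(b\tau)=v_S(f)-v_S(\chi f)=v_S(f).
\]
Lemma \ref{range} gives $v_S(f)=0$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{main}
Let $G$ be a nontrivial compact connected Lie group and let $\dim\Sigma\geq2$.
\begin{enumerate}
\item[(A)] In the analytic category, for every admissible class of smearing functions, the holonomy-flux algebra has at least continuum many pure invariant states with pairwise inequivalent GNS representations.
\item[(B)] In the semianalytic category the same holds for every admissible class which contains the allowable semianalytic functions and consists of functions extending continuously to the closures of their faces.
\item[(C)] In the semianalytic category, for semisimple $G$, the standard state is the only invariant state in each of the following cases:
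\begin{enumerate}
\item[(1)] the generating fluxes are those of Theorem \ref{lost} together with all regular ones;
\item[(2)] the smearing functions are all semianalytic functions, or all continuous functions, with no condition on their supports or growth.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Fix $\tau\in\g$ with $\rho(\tau)\neq0$. For a set $J$ of positive integers let $I(J)$ denote the set of dipoles whose type lies in $J$. It is diffeomorphism invariant.\smallskip

{\bf Step 1: part (A).} By Lemmas \ref{frames}, \ref{inv} and \ref{pure} the frames give pure invariant states $\omega_{I(J)}$, and distinct states have inequivalent representations. It remains to count them.

Take $k$, $M$ and $x$ as in Lemma \ref{types}, and a germ $\sigma\in M$ at $x$. Let $X=X_{S,\chi\tau}$ be a probe with this germ, so small that $x$ is the only base point of a frame of $\pm M$ in $S$. By \eqref{dflux}, $d_+X-d_-X$ equals $2\tau$ for the frames with $\sigma_D=\sigma$, and these have type $k$. It equals $-2\tau$ for the frames with $\sigma_D=-\sigma$, which have type $0$ and so do not belong to $I(J)$. For all other frames it vanishes. Lemma \ref{inv} now gives
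\begin{equation}\label{detect}
\omega_{I(J)}(\hat X^2)>0\quad\Longleftrightarrow\quad k\in J.
\end{equation}
This holds for infinitely many $k$, so continuum many of the states $\omega_{I(J)}$ are distinct.\smallskip

{\bf Step 2: part (B).} We repeat the argument with marked ends in place of frames. By Lemma \ref{ends} they form a system of dipoles, and for every $k\geq2$ the flux $X$ of that lemma satisfies \eqref{detect}.\smallskip

{\bf Step 3: part (C).} In case (1), Lemma \ref{regular} shows that the algebra coincides with that of Theorem \ref{lost}. In case (2) let $\omega$ be invariant. By Lemma \ref{unbounded} it vanishes on every product which begins or ends with a flux. By \eqref{rel} it then vanishes on all functions $X\Phi$. Lemma \ref{laplace} gives $\omega(\hat\Psi)=\mal(\Psi)$, and hence $\omega=\omega_0$.
\end{proof}

\section{Summary}

We have constructed invariant states whose GNS representations are the cyclic parts of \eqref{rep}. Holonomies act as in the standard representation, while a flux acquires an additional operator valued term. For $G=U(1)$ this term is a number, as in \cite{DO}. The three limitations listed in the introduction now have the following status.
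\begin{enumerate}
\item[(i)] The restriction to $U(1)$ is unnecessary, and so is the restriction to $\R^D$. In particular the results cover $SU(2)$ on any three-manifold.
\item[(ii)] In the analytic category no condition on supports is needed. Part (A) applies to the algebra of \cite{DO}, to its compactly supported subalgebra, and to the algebra with arbitrary smearing functions. The passage from the analytic to the semianalytic category in \cite{LOST} is therefore necessary for Theorem \ref{lost} to be true.
\item[(iii)] Analyticity can be replaced by semianalyticity if the smearing functions have boundary values. By (C2) one cannot remove all three limitations at once. By (C1), for semisimple groups a nonzero boundary value on a regular face is not enough to destroy uniqueness.
\end{enumerate}

Several questions remain. We have not classified the invariant states. Part (B) uses cones different from those of \cite{DO}, and we do not claim that the particular states found there survive in the semianalytic category. Parts (B) and (C) use the requirement that faces be semianalytic sets, and we do not know what happens for wilder boundaries. Finally, our proof of (C) does not cover groups whose center has positive dimension.

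\appendix

\section{Existence of frames}\label{app-frames}

\begin{proof}[Proof of Lemma \ref{types}]
Fix $n\geq1$ and work in a coordinate ball. Take $D$ round balls whose boundaries pass through one point with linearly independent normals. Take $n+D$ further balls which miss this point and have a common interior point. Regard all these balls as abstractly disjoint, and join them in a chain by thin immersed solid tubes which also miss the first point. After smoothing corners we obtain a smooth immersion $\iota$ of a closed $D$-dimensional ball $B$ with two properties:
\begin{enumerate}
\item some point $x$ has exactly $D$ preimages, all of them in $\partial B$, and the conormals of $\iota(\partial B)$ at these preimages are linearly independent;
\item some point has at least $n+D$ preimages in the interior of $B$.
\end{enumerate}
By transversality both properties persist under $C^1$-small perturbations, with $x$ slightly moved. We may therefore take $B$ to be the unit ball and $\iota$ to be polynomial.

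Orient $\partial B$ by the inward normal. The germs of $\iota|_{\partial B}$ define a local homeomorphism $\partial B\to\Gc$. Its image is open, compact and connected, so it is a component $M$. The map $\partial B\to M$ is a covering with one-point fibres over the germs at $x$, so it is bijective. By the first property, $M$ and $-M$ have frames at $x$.

Let $w(y)$ be the number of preimages in $B$ of a point $y\in\Sigma\setminus\iota(\partial B)$. This function is bounded, and it grows by one at each inward crossing. Hence the intersection number of a path with $M$ is the increment of $w$ along the path. For a frame of $M$ at $x$ the paths start where $w=D$, so its type is $\max w-D\geq n$. For a frame of $-M$ at $x$ they start where $w=0$. Their intersection numbers with $-M$ are then the values of $-w$, so the type is $0$.
\end{proof}

\section{Properties of the model cones}\label{app-cones}

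\begin{proof}[Proof of Lemma \ref{model}]
(1) If $\{q=0\}\in\xi_k$, then $q\circ P\equiv0$ by Lemma \ref{lex}. Thus $q$ vanishes on open pieces of $C_k$ arbitrarily close to $0$. These pieces are maximal totally real submanifolds of the regular part of the complex hypersurface $\{p_k=0\}$. As $p_k$ is irreducible, $q$ vanishes on the germ of this hypersurface, and $p_k$ divides $q$ by the Nullstellensatz. The converse is clear.

(2) A member of $\xi_k$ is a finite union of sets given by analytic equations and strict inequalities, and one of these sets belongs to $\xi_k$. By (1) its equations hold on all of $C_k$ near $0$. So near $0$ its intersection with $C_k$ is open in $C_k$. Only finitely many components of this intersection meet a small neighborhood of $0$, and one of them belongs to $\xi_k$.

(3) Comparing multiplicities we get $k=k'$. Let $L=d\psi(0)$.

If $D=2$, the terms of lowest order give $y_1^{2k}\circ L=u(0)y_1^{2k}$, so $u(0)>0$. The ultrafilter $\xi_k$ consists of the sets which contain the germ of $C_k$. Since $\psi$ permutes the two real half-branches of $\{p_k=0\}$, there are at most two possibilities for $\psi(\xi_k)$.

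Let $D\geq3$. Then $p_k\circ L=u(0)p_k$. The Hessian determinant of $p_k$ is a nonzero multiple of $(y_1\cdots y_D)^{2k-2}$, and $L$ preserves it up to a factor. So $L$ permutes the coordinate hyperplanes. Consequently $p_k\circ L$ has $D-1\geq2$ positive coefficients and one negative coefficient, which forces $u(0)>0$. Comparing the coefficients we see that $L$ is a positive multiple of a signed permutation matrix.

The germs $\psi$ in question form a group, and those with $L=c\cdot{\rm id}$, $c>0$, form a subgroup of finite index. It suffices to show that this subgroup fixes $\xi_k$. For $\psi$ in the subgroup,
\[
\psi(P(s,r))=r\big(cP(s,1)+O(r)\big),
\]
and this point lies in $\{p_k=0\}$. It is therefore equal to $P(s',r')$ with analytic functions $s'=s+O(r)$ and $r'=cr+O(r^2)$. If $q\circ P=r^na(s)+O(r^{n+1})$ with $a\not\equiv0$, then
\[
q\circ\psi\circ P=c^nr^na(s)+O(r^{n+1}),
\]
and the two germs have the same lexicographic sign. If $q\circ P\equiv0$, then also $q\circ\psi\circ P\equiv0$. Thus $\psi(\xi_k)=\xi_k$.
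\end{proof}

\end{document}
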